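# Uniform finite-size expansion and the specific-heat maximum for the dimer model on the checkerboard lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solvable lattice models show in detail how a finite system approaches a phase transition. For dimers on a $2M\times 2N$ checkerboard torus, Izmailian, Wu, and Hu expanded the free energy and its first four derivatives at the isotropic critical point. We derive the expansion to all orders at every value of the temperature-like parameter $t$ and for any anisotropy. The error bound is uniform in $t$ and also covers derivatives. All correction-to-scaling functions are given by explicit Bessel series. We also prove that the partition function is strictly log-concave in $t^2$ for every lattice size and every anisotropy. Hence the critical point is the unique global maximum of the specific heat on every finite torus, and the shift exponent is $\lambda=\infty$. This conclusion had rested on a symmetry argument and numerical plots. The same inequality corrects the published amplitude of the fourth derivative of the free energy.

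## I. Introduction

Exactly solvable lattice models allow the theory of finite systems to be tested without approximation. The close-packed dimer model, solved by Kasteleyn and by Fisher [1], is a standard example. On the checkerboard lattice it has a transition with a logarithmically divergent specific heat, and its partition function on a finite torus is known [2].

At criticality the finite-size corrections are well understood. Ferdinand [3] found the leading correction for the square lattice, and Kenyon, Sun, and Wilson [4] treated general periodic graphs. Ivashkevich, Izmailian, and Hu [5] obtained all orders for the square lattice. Bleher, Elwood, and Petrović [6] supplied rigorous error bounds for general anisotropy. Salas [7] studied the critical temperature derivatives of the Ising free energy.

For the checkerboard lattice, Izmailian, Wu, and Hu [8] expanded the free energy and four of its derivatives at the isotropic critical point. Away from that point they obtained the scaling functions numerically. They also concluded that the specific heat $C(t)$ peaks exactly at $t=0$. Their argument uses the evenness of $C(t)$, which gives only a stationary point, together with plots for square tori. The distinction matters, because the amplitude they list for aspect ratio 2 would make $t=0$ a local minimum.

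Away from criticality, mainly the leading scaling limit is known. It is that of a free massive field [9–11], and it has been proved for the periodic massive Laplacian [12]. Nash and O'Connor [10] split the lattice determinant exactly into bulk and finite-size parts and noted that corrections can be extracted from the latter. Caracciolo and Pelissetto [13] computed the first correction, at fixed scaled mass, for the isotropic periodic lattice propagator. The massive scaling limit of dimer height functions is studied in Ref. [14]. We know of no earlier expansion to all orders with an error uniform in the temperature.

In the present paper we obtain such an expansion, Eq. (9), and a finite-size inequality, Eq. (22), which fixes the position of the specific-heat maximum. Section II recalls the partition function. In Sec. III we derive the expansion and the scaling functions. In Sec. IV we prove the inequality. Section V treats the cylinder, and Sec. VI contains a summary.

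## II. Partition function

The horizontal dimer weights alternate between $x_1$ and $x_2$, and the vertical ones between $y_1$ and $y_2$. We normalize $x_1x_2=1$. On the $2M\times2N$ torus the partition function is [2,8]

$$Z(t)=\tfrac12\left[-Z_{0,0}^2+Z_{0,\frac12}^2+Z_{\frac12,0}^2+Z_{\frac12,\frac12}^2\right],\tag{1}$$

$$Z_{\alpha,\beta}^2=\prod_{m=0}^{M-1}\prod_{n=0}^{N-1}4\left[t^2+\sin^2\frac{\pi(n+\alpha)}N+z^2\sin^2\frac{\pi(m+\beta)}M\right],\tag{2}$$

where

$$4t^2=(x_1-x_2)^2+(y_1-y_2)^2,\qquad z^2=y_1y_2 .\tag{3}$$

Reference [8] treats $z=1$. We allow any $z>0$. We shall use the identity

$$\prod_{m=0}^{M-1}4\left[\sinh^2\omega+\sin^2\frac{\pi(m+\beta)}M\right]=2\cosh 2M\omega-2\cos2\pi\beta .\tag{4}$$

Put $S=4MN$, $\rho=M/N$, and $\tau=t\sqrt S$. The free energy, internal energy, and specific heat are $F=S^{-1}\ln Z$, $U=\partial_tF$, and $C=\partial_t^2F$. The bulk free energy is

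$$f_{\rm bulk}(t)=\frac1{4\pi^2}\int_0^\pi\!\!\int_0^\pi\ln 4(t^2+\sin^2k+z^2\sin^2k')\,dk\,dk'.\tag{5}$$

## III. Asymptotic expansion of the free energy and its derivatives at arbitrary temperature

### A. Asymptotic expansion of the free energy

Define differential operators $\mathcal D_p$ in two auxiliary variables $a_1,a_2$ by

$$\sum_{p\ge0}\frac{\mathcal D_p}{S^p}=\exp\left[\sum_{m\ge1}\frac{2^{2m+1}}{(2m+2)!\,S^m}\left(\partial_{a_1}^{m+1}+z^2\partial_{a_2}^{m+1}\right)\right].\tag{6}$$

Let $d^2=j^2/(\rho a_1)+l^2\rho/a_2$, and let $\sum'$ run over $(j,l)\in\mathbb Z^2\setminus\{(0,0)\}$. With $K_\nu$ the modified Bessel function, set

$$L_p^{\alpha\beta}(\tau)=-\mathcal D_p\left[\frac1{2\pi\sqrt{a_1a_2}}{\sum}'(-1)^{2\alpha j+2\beta l}\left(\frac{2|\tau|}d\right)^{p+1}K_{p+1}(|\tau|d)\right]_{a_1=1,\ a_2=z^2}.\tag{7}$$

Define $\Phi_p(\tau)$ by the identity of formal series

$$\sum_{p\ge0}\frac{\Phi_p}{S^p}=\ln\left[\frac12\sum_{\alpha,\beta}\pm\exp\sum_{p\ge0}\frac{L_p^{\alpha\beta}}{S^p}\right],\tag{8}$$

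with the signs of Eq. (1). Values at $\tau=0$ are understood as limits.

Our first result is the following. *Let $\rho$ and $z$ range over a compact subset of $(0,\infty)$, and fix integers $P\ge1$ and $n\ge0$. Then, as $S\to\infty$,*

$$\ln Z=Sf_{\rm bulk}(t)+\sum_{p=0}^{P-1}\frac{\Phi_p(\tau)}{S^p}+\mathcal R_P,\qquad \partial_\tau^k\mathcal R_P=O\!\left(\frac{S^{-P}}{(1+|\tau|)^{n}}\right)\tag{9}$$

*for $0\le k\le2P+1$, uniformly in $\rho$, $z$, and all real $t$.*

Thus one series covers the critical point, the scaling window, and the crossover to bulk behavior. Put $\cos\theta=j/(d\sqrt\rho)$. The recurrences for $K_\nu$ reduce the first two cases of Eq. (7) to

$$L_0^{\alpha\beta}=-\frac{|\tau|}{\pi z}{\sum}'(-1)^{2\alpha j+2\beta l}\frac{K_1}{d},\tag{10}$$

$$L_1^{\alpha\beta}=-\frac{\tau^4}{48\pi z}{\sum}'(-1)^{2\alpha j+2\beta l}\left[(1+z^{-2})(3K_0+K_4\cos4\theta)+4(1-z^{-2})K_2\cos2\theta\right],\tag{11}$$

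where every Bessel function has argument $|\tau|d$. Equation (10) is the known free-field term [9,10].

As a check, take $\rho=z=1$ and $\tau\to0$, and let $G_4=\sum'(j+il)^{-4}=3.151212\ldots$. For $(\alpha,\beta)=(\frac12,\frac12)$ we have $e^{L_0}=2$ and $L_1=3G_4/\pi$. For each mixed twist, $e^{L_0}=\sqrt2$ and $L_1=-3G_4/(4\pi)$. Therefore

$$\Phi_1(0)=\frac{G_4}\pi\,\frac{6-3/\sqrt2}{2+2\sqrt2}=0.80576\ldots,$$

which is the coefficient $f_2$ of Ref. [8].

### B. Derivation of the expansion

We use the heat-kernel representation of lattice determinants, as in Refs. [12,15]. In it the temperature enters only through one exponential factor, and this gives the uniformity in $t$. Let

$$h(r,x)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{2ikx-r\sin^2k}\,dk=e^{-r/2}I_x(r/2),\qquad x\in\mathbb Z,$$

$$\Theta_N^\alpha(r)=\sum_{m=0}^{N-1}e^{-r\sin^2[\pi(m+\alpha)/N]}=N\sum_{j\in\mathbb Z}(-1)^{2\alpha j}h(r,jN).$$

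For $t\ne0$, the formula $\ln x=\int_0^\infty(e^{-r}-e^{-xr})\,dr/r$ gives

$$L^{\alpha\beta}\equiv\ln Z_{\alpha,\beta}^2-Sf_{\rm bulk}=-\int_0^\infty e^{-\tau^2v}H^{\alpha\beta}(v)\frac{dv}v,\tag{12}$$

where

$$\begin{aligned}H^{\alpha\beta}(v)&=\Theta_N^\alpha(Sv)\,\Theta_M^\beta(z^2Sv)-MN\,h(Sv,0)\,h(z^2Sv,0)\\&=MN{\sum}'(-1)^{2\alpha j+2\beta l}\,h(Sv,jN)\,h(z^2Sv,lM).\end{aligned}\tag{13}$$

We first expand $h$ by the standard argument for local limit theorems. With $y=k\sqrt r$ we have $r\sin^2k=y^2\psi(y^2/r)$. Here $\psi$ is entire, and $\psi\ge4/\pi^2$ for $|k|\le\pi/2$. For $r\ge1$, Taylor's formula in $1/r$ gives polynomials $\mathcal P_p$ such that

$$e^{-r\sin^2k}=e^{-y^2}\sum_{p<P}r^{-p}\mathcal P_p(y)+O(r^{-P}e^{-y^2/4}).\tag{14}$$

The same bound holds for every $y$ derivative of the remainder, and the remainder vanishes at $y=0$. Define

$$h_p(r,x)=\frac{r^{-p-1/2}}\pi\int_{\mathbb R}\mathcal P_p(y)\,e^{-y^2+2ixy/\sqrt r}\,dy .$$

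Each $h_p$ is $O(r^{-p-1/2}(1+x^2/r)^{-n})$ for every $n$. If $x=0$ or $|x|\ge n$, then for all $r>0$ and $P\ge0$,

$$h-\sum_{p<P}h_p=O\!\left(r^{-P-1/2}(1+x^2/r)^{-n}\right).\tag{15}$$

To see this for $r\ge1$, insert a smooth cutoff around $k=0$. The outer part of $h$ is a Fourier coefficient of a periodic function whose derivatives are exponentially small in $r$. By Eq. (14), the rest of the difference is $r^{-1/2}$ times the Fourier transform of a function of $y$ whose derivatives have $L^1$ norm $O(r^{-P})$. Integrating by parts $2n$ times gives Eq. (15). For $r\le1$ it follows from $h\le(r/4)^{|x|}/|x|!$ and the bound on $h_p$.

Now replace each $h$ in the second line of Eq. (13) by $\sum_p h_p$. The terms of total order $p$ have the form $S^{-p}H_p^{\alpha\beta}(v)$, with $H_p^{\alpha\beta}$ independent of $S$. For $v\le1$, summing Eq. (15) over $(j,l)\ne(0,0)$ bounds the remainder by $S^{-P}$ times any prescribed power of $v$, once $S$ is large.

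For $v\ge1$ we use the first line of Eq. (13) and apply Eq. (14) to each term of each $\Theta$. Every nonzero momentum has $y^2\ge{\rm const}\cdot v$. Hence the product $\Theta\Theta$ has remainder $O(S^{-P}e^{-c_0v})$ for some $c_0>0$. Extending the momentum sums to $\mathbb Z$ stays within this error, and Poisson summation shows that the coefficients are the same as before. The subtracted term is covered by Eq. (15). Altogether,

$$H^{\alpha\beta}-\sum_{p<P}S^{-p}H_p^{\alpha\beta}=O\!\left(S^{-P}\min(v^n,v^{-P-1})\right).\tag{16}$$

In a difference of two twists the subtracted term cancels, and $v^{-P-1}$ improves to $e^{-c_0v}$.

To evaluate the coefficients, replace the quadratic part of the dispersion by $a_1k^2+a_2k'^2$. Then

$$H_0^{\alpha\beta}=\frac1{4\pi v\sqrt{a_1a_2}}{\sum}'(-1)^{2\alpha j+2\beta l}e^{-d^2/4v}.$$

Multiplication by $k^2$ acts as $-(Sv)^{-1}\partial_{a_1}$, and similarly for $k'^2$. The Taylor series of $\sin^2k$ therefore gives $H_p=v^{-p}\mathcal D_pH_0$. Inserting this in Eq. (12) yields Eq. (7), because

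$$\int_0^\infty v^{-p-2}e^{-\tau^2v-d^2/4v}\,dv=2(2|\tau|/d)^{p+1}K_{p+1}(|\tau|d).$$

Since $\partial_\tau^ke^{-\tau^2v}=O(v^{k/2}e^{-\tau^2v/2})$, Eq. (16) shows that $L^{\alpha\beta}-\sum_{p<P}S^{-p}L_p^{\alpha\beta}$ obeys the bound in Eq. (9). The condition $k\le2P+1$ ensures convergence at large $v$.

We next need the behavior at $\tau=0$. The large-$r$ series is $h(r,0)\sim(\pi r)^{-1/2}\sum_i(\frac12)_i^2/(i!\,r^i)$, where $(\cdot)_i$ is the rising factorial. Up to exponentially small terms, the tail of $H_p^{\alpha\beta}$ is thus a multiple of $v^{-p-1}$ that does not depend on the twist, plus the constant 1 when $p=\alpha=\beta=0$. The singular part of $\int_1^\infty e^{-xv}v^{-p-2}dv$ is $(-1)^px^{p+1}\ln x/(p+1)!$. Hence

$$L_p^{\alpha\beta}=\delta_{p0}\delta_{\alpha0}\delta_{\beta0}\ln\tau^2+\ell_p\,\tau^{2p+2}\ln\tau^2+(\text{even real-analytic function}),\tag{17}$$

$$\ell_p=\frac{(-1)^p}{4\pi z\,(p+1)!}\sum_{i=0}^p\frac{(\frac12)_i^2\,(\frac12)_{p-i}^2}{i!\,(p-i)!}\,z^{-2i}.\tag{18}$$

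It remains to combine the four twists. With $D^{\alpha\beta}=L^{\alpha\beta}-L^{\frac12\frac12}$, Eq. (1) reads

$$\ln Z=Sf_{\rm bulk}+L^{\frac12\frac12}+\ln\tfrac12\left[1+e^{D^{\frac120}}+e^{D^{0\frac12}}-e^{D^{00}}\right].$$

Equation (4) gives $Z_{0,0}^2\le Z_{0,1/2}^2$, so the bracket and its limit as $S\to\infty$ are at least 1. By Eqs. (7) and (17), the leading factors $e^{D_0}$ are smooth and bounded together with all their derivatives. The coefficients $D_p$ with $p\ge1$ are smooth and rapidly decreasing. Taylor expansion of the exponentials and of the logarithm now proves Eq. (9).

### C. Asymptotic expansion of the derivatives of the free energy

Differentiating Eq. (9) gives, uniformly in $t$,

$$U=f_{\rm bulk}'+\sum_{p<P}\frac{\Phi_p'(\tau)}{S^{p+1/2}}+O(S^{-P-1/2}),\qquad C=f_{\rm bulk}''+\sum_{p<P}\frac{\Phi_p''(\tau)}{S^p}+O(S^{-P}).\tag{19}$$

By Eq. (17), $\Psi_p=\Phi_p-\ell_p\tau^{2p+2}\ln\tau^2$ is even and real analytic. Since $\ln\tau^2=\ln t^2+\ln S$ and $\ln Z$ is smooth, Eq. (9) shows that $f_{\rm bulk}+\sum_{p<P}\ell_pt^{2p+2}\ln t^2$ has $2P+1$ continuous derivatives. Let $e_k$ be its derivative of order $2k$ at $t=0$, for any $P\ge k$. Then for every $k\ge1$,

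$$F^{(2k)}(0)\sim(2k)!\,\ell_{k-1}\ln S+e_k+\sum_{p\ge0}\Psi_p^{(2k)}(0)\,S^{k-1-p}.\tag{20}$$

Thus every even critical derivative contains exactly one logarithmic term, and its amplitude does not depend on the shape of the torus. For $z=1$ and $k=1,2$ the amplitudes are $1/(2\pi)$ and $-3/(2\pi)$, as in Ref. [8].

### D. Scaling functions

Up to terms of order $1/S$, the scaling function $\Delta_F$ of Ref. [8] is $\ln Z$ minus its quadratic Taylor polynomial in $\tau$. For bounded $\tau$, Eq. (9) gives

$$\Delta_F=\Psi_0(\tau)-\Psi_0(0)-\tfrac12\Psi_0''(0)\tau^2-\frac{1+z^{-2}}{32\pi z}\,\tau^4\,\frac{\ln S}S+O(S^{-1}).\tag{21}$$

The functions $\Delta_U$ and $\Delta_C$ are the first and second $\tau$ derivatives of this expression, with the same error.

## IV. Specific heat of the finite lattice

Our second result involves no limit. *For all $M,N\ge1$, $z>0$, and $t^2\ge0$,*

$$\frac{\partial^2\ln Z}{\partial(t^2)^2}<0 .\tag{22}$$

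Since $C=2\partial_{t^2}F+4t^2\partial_{t^2}^2F$, it follows that

$$C(t)<U(t)/t<C(0)\qquad\text{for all real }t\ne0.\tag{23}$$

Equation (22) would be immediate if all zeros of $Z$ in $t^2$ were real. They are not: for $M=N=2$ and $z=1$ one has $Z=256(1+t^2)^4+16$. We instead write $Z$ as a positive sum of log-concave terms. We then show that their mean concavity exceeds the variance of their logarithmic slopes.

### A. Decomposition into positive terms

If $M=1$ or $N=1$, Eq. (4) gives $Z=Z_{1/2,1/2}^2$, and Eq. (22) is clear. So let $M,N\ge2$. The exchange $(M,N,z,t)\to(N,M,1/z,t/z)$ changes $Z$ by a constant factor. We may therefore assume $\sin(\pi/2N)\ge z\sin(\pi/2M)$.

In this section a prime denotes differentiation in $\sigma=t^2/z^2$. For the modes $0\le j<2N$, put

$$\nu_j=z^{-2}\sin^2\frac{\pi j}{2N},\qquad w_j=\sigma+\nu_j,\qquad\gamma_j=2M\,{\rm arcsinh}\sqrt{w_j}.$$

With $\mu_m=\sin^2[(2m-1)\pi/4M]$, define

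$$T_j=2\cosh\gamma_j=\prod_{m=1}^M4(w_j+\mu_m),\quad\epsilon_j=\frac2{T_j},\quad u_j=\sum_{m=1}^M\frac1{w_j+\mu_m},\quad b_j=\sum_{m=1}^M\frac1{(w_j+\mu_m)^2}.\tag{24}$$

Thus $u_j=(\ln T_j)'$ and $b_j=-(\ln T_j)''$. We use the following conventions.

- The symbols $w,\gamma,\epsilon,u,b$ without index refer to the two equal *low* modes $j=1$ and $j=2N-1$.
- $\mathcal H$ is the set of the other odd modes, and $\mathcal E$ is the set of nonzero even modes.
- For a set $J$, $\epsilon_J$ is the product over $J$, while $u_J$ and $b_J$ are sums over $J$.
- $B=2b+b_{\mathcal H}$ and $\Gamma=\sum_{j=1}^{2N-1}(-1)^{j-1}\ln T_j$.

Send $j\in\mathcal E$ to $j-1$ if $j\le N$, and to $j+1$ otherwise. This is an injection into the odd modes that lowers $\nu_j$. In particular $b_{\mathcal E}\le B$.

By Eq. (4), $Z_{\alpha,\beta}^2=z^{2MN}\prod_j(T_j-2\cos2\pi\beta)$, with $j$ even for $\alpha=0$ and odd for $\alpha=\frac12$. Expanding the products gives

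$$Z=z^{2MN}\prod_{j\ \rm odd}T_j\ \sum_JW_J .\tag{25}$$

Two kinds of sets $J$ occur. Their weights $W_J$ and slopes $E_J=-(\ln W_J)'$ are as follows.

- If $J$ consists of an even number of odd modes, then $W_J=\epsilon_J$ and $E_J=u_J$.
- If $J$ consists of an odd number of even modes, then $W_J=T_0e^{-\Gamma}\epsilon_J$ and $E_J=\Gamma'-u_0+u_J$.

Let $\bar J$ be the complement of $J$ among the modes of the same parity. The term $J$ of $Z$ is a constant times $\prod_{j\in\bar J}T_j$. Averaging with the weights $W_J$, we get $(\ln Z)''={\rm Var}(E_J)-\langle b_{\bar J}\rangle$. Hence, for any number $c$,

$$(\ln Z)''\sum_JW_J\le\Sigma\equiv\sum_JW_J\left[(E_J-c)^2-b_{\bar J}\right].\tag{26}$$

We shall choose $c$ so that $\Sigma<0$.

### B. Relative weight of the two sectors

Let $\xi=\min(1.645,\ 1.4114+0.568w)$. We prove that

$$T_0e^{-\Gamma}\le1,\qquad u\le\Gamma'\le\min(u_0,\xi u),\qquad W\equiv2e^{-\Gamma}\le R\equiv2e^{-\gamma/2}.\tag{27}$$

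With $\sinh\zeta=z\sqrt x$, Eq. (4) gives

$$\prod_{j=0}^{2N-1}(x+\nu_j)^{(-1)^{j-1}}=\coth^2N\zeta .\tag{28}$$

Multiplying over $x=\sigma+\mu_m$ proves the first inequality in Eq. (27).

Next, $\sinh(2N\zeta)/(2N\tanh\zeta)=\prod_{j=1}^N(1+x/\nu_j)$. Indeed, both sides are polynomials in $x$ of degree $N$ with the same zeros and the same value at $x=0$. The logarithmic derivative of Eq. (28) therefore gives

$$G(x)\equiv\sum_{j=1}^{2N-1}\frac{(-1)^{j-1}}{x+\nu_j}=\frac1x\left[1-\prod_{j=1}^N\Big(1+\frac x{\nu_j}\Big)^{-1}\right].$$

Since $\Gamma'=\sum_mG(\sigma+\mu_m)$ and $1/(x+\nu_1)\le G\le1/x$, we have $u\le\Gamma'\le u_0$.

For the sharper upper bound, set $\vartheta=0.3225$. The inequality $\csc^2x\ge x^{-2}+\frac13$ gives

$$\sum_{j=2}^N\frac{\nu_1}{\nu_j}=\frac{2N^2+1}3\sin^2\frac\pi{2N}-1\le\frac{\pi^2}6-1<2\vartheta .$$

Using also $1-e^{-y}\le y/(1+y/2)$, we find

$$(x+\nu_1)G(x)=1+\frac{\nu_1}x\left[1-\prod_{j=2}^N\Big(1+\frac x{\nu_j}\Big)^{-1}\right]\le1+\frac{2\vartheta}{1+\vartheta x/\nu_1}.$$

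In particular $\Gamma'\le1.645u$.

At $x=\sigma+\mu_m$ we have $x/\nu_1\ge\mu_m/w$. Regard $u=M\tanh\gamma/\sqrt{w(1+w)}$ as a function of $w$. Partial fractions and the monotonicity of $\tanh$ give

$$\frac{\Gamma'}u\le1+\frac{2\vartheta}{1-\vartheta}\left[1-\frac{u(w/\vartheta)}{u(w)}\right]\le1+\frac{2\vartheta}{1-\vartheta}\left[1-\vartheta\sqrt{\frac{1+w}{\vartheta+w}}\right].$$

The last expression is concave in $w$. At $w=0$ its value is $1+2\vartheta/(1+\sqrt\vartheta)<1.4114$, and its slope is $\sqrt\vartheta<0.568$. Thus $\Gamma'\le\xi u$.

It remains to show $\Gamma\ge\gamma/2$. Since $\Gamma'\ge u=\gamma'\tanh\gamma\ge\gamma'/2$ by Eq. (29) below, it suffices to take $\sigma=0$. Write $\ln T_j=\gamma_j+\ln(1+e^{-2\gamma_j})$. By the injection of Sec. IV A, the second terms contribute a nonnegative amount to $\Gamma$. For the first terms use $\gamma_0=0$, Eq. (28), and

$$\gamma_j=\frac{2M}\pi\int_0^{\pi/2}\ln4(w_j+\sin^2\varphi)\,d\varphi .$$

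With $v=\pi/(2Nz)\ge\sqrt{\nu_1}$, this gives

$$\frac\Gamma M\ge\frac4\pi\int_0^{\pi/2}\ln\coth\frac{\pi\sin\varphi}{2v}\,d\varphi\ge\max\left\{v\big(1-e^{-\pi^2/2v}\big),\ 2\ln\frac{4v}\pi\right\}.$$

The first bound in the maximum uses $\sin\varphi\le\varphi$ and $\ln\coth x=2\sum_{k\,\rm odd}e^{-2kx}/k$. The second uses $\coth x\ge1/x$.

For $v\ge2$ the second bound exceeds $\ln3v>{\rm arcsinh}\,v$. For $v\le2$ the first is at least $v-0.042v^3$, because $e^{-y}\le y^{-2}$. In that range ${\rm arcsinh}\,v\le v-0.046v^3$, by the chord bound for $(1+x)^{-1/2}$ on $[0,4]$. In both cases $\Gamma\ge M\,{\rm arcsinh}\,v\ge\gamma/2$. This completes the proof of Eq. (27).

### C. Bounds on single modes

Let $y_j=\nu_j/\nu_1$, so that $w_j\ge y_j\sin^2(\pi/2M)$. The function ${\rm arcsinh}(\sqrt y\sin x)$ is concave on $[0,\pi/2]$ and vanishes at $x=0$. Hence $2M\,{\rm arcsinh}[\sqrt y\sin(\pi/2M)]$ increases with $M$. Its values at $M=2,3,4$ give

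$$\begin{gathered}\epsilon_j^{-1}\ge1+4y_j+2y_j^2\quad(M\ge2),\qquad\epsilon_j^{-1}\ge1+\tfrac92y_j+3y_j^2+\tfrac12y_j^3\quad(M\ge3),\\ \cosh\gamma\ge7,\ \ 9,\ \ 9.98\qquad\text{for }M=2,\ \ M=3,\ \ M\ge4 .\end{gathered}\tag{29}$$

For $N=2$, $\mathcal H$ is empty and $\mathcal E$ has one mode, with $y_j=2$. For $N\ge3$ we have $y_j\ge3$ on $\mathcal E$ and $y_j\ge4$ on $\mathcal H$. The standard cosecant sums give $\sum_{\mathcal E}y_j^{-1}\le\pi^2/12$ and $\sum_{\mathcal H}y_j^{-1}\le\pi^2/4-2$. Consequently

$$Q_{\mathcal H}\equiv\sum_{\mathcal H}\epsilon_j\le0.039,\qquad Q_{\mathcal E}\equiv\sum_{\mathcal E}\epsilon_j\le\begin{cases}0.083,&M=2,\\0.046,&M\ge3.\end{cases}\tag{30}$$

Put $\kappa=(M/\gamma)\tanh(\gamma/M)\le1$. Differentiating $\ln\cosh\gamma$ twice gives $b/u^2=\coth\gamma/(\kappa\gamma)-1/\sinh^2\gamma$. Hence

$$u^2\le\kappa\gamma\,\phi(\gamma)\,b,\qquad\phi(\gamma)=\left(\coth\gamma-\frac\gamma{\sinh^2\gamma}\right)^{-1}.\tag{31}$$

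The function $\phi$ decreases to 1, and the analogous bound holds for every mode.

For $j\in\mathcal E\cup\mathcal H$ we then have

$$\epsilon_ju_j^2\le\min(0.21,R)\,b_j,\qquad\epsilon_jb\le\tfrac12b_j,\qquad\epsilon_j\,\epsilon u^2\le\tfrac17b_j .\tag{32}$$

The first inequality follows from Eq. (31), using $\cosh\gamma_j\ge17$ and $\gamma_je^{-\gamma_j/2}\le2/e$. The second follows from Eq. (29) and $b_j\ge b/y_j^2$. For the third, use in addition $\epsilon u^2\le\frac27b$ when $M=2$ (since $u^2\le Mb$), and $\epsilon u^2\le\frac13b$ when $M\ge3$ [by Eq. (31)].

Finally, $\sinh x/x\le(2+\cosh x)/3$ gives $\kappa\le(1+2w/3)/(1+2w)$. For $w\le\frac12$ one has $(1+2w/3)(1+0.403w)^2\le1+2w$, by convexity and inspection of the endpoints. For $w\ge\frac12$ one has $\kappa\le\frac23$. Thus

$$\kappa\xi^2\le1.993\ \text{ for all }w,\qquad\kappa\xi^2\le1.805\ \text{ for }w\ge\tfrac12 .\tag{33}$$

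### D. Proof of the inequality

Let $q=R/(1+R)\le0.35$, and choose $c=q\xi u<u$. By Eq. (27), $a\equiv\Gamma'-c$ satisfies $0\le a\le(1-q)\xi u$. The maximum of $\gamma q$ over all $\gamma$ is $2x$, where $xe^x=2/e$, so $\gamma q<0.9262$. Equations (31) and (33) now give

$$c^2+Ra^2\le q\xi^2u^2\le A_1\phi\,b,\qquad c^2\le0.68\,b,\tag{34}$$

with $A_1=1.672$ for $M=2$ and $A_1=1.846$ for $M\ge3$.

We repeatedly use two elementary bounds. The first is $u_J^2\le|J|\sum_{j\in J}u_j^2$. The second is $\sum_{|I|=n}\epsilon_I\le Q^n/n!$, where $Q$ is the sum of the available $\epsilon_j$.

*Odd modes.* The empty set contributes $c^2-B$ to $\Sigma$. The pair of low modes contributes at most $\epsilon^2(2u-c)^2$. Every other set contributes at most $\epsilon_Ju_J^2$, plus $\epsilon_Jc^2$ if it contains no low mode. Let $\omega(Q)=\sum_{n\,\rm odd}(n+1)Q^n/n!=Q\cosh Q+\sinh Q$. Equations (30) and (32) bound these remaining contributions as follows.

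- The terms with $u_j^2$, $j\in\mathcal H$, total at most $0.21\,\omega(\frac27+0.039)\,b_{\mathcal H}\le0.142\,b_{\mathcal H}$.
- The terms with $u^2$ total at most
$$2\epsilon u^2\Big[\omega(Q_{\mathcal H})+\epsilon\sum_{n=2,4,\dots}(n+2)\frac{Q_{\mathcal H}^n}{n!}\Big]\le4.04\,\epsilon u^2Q_{\mathcal H}\le0.578\,b_{\mathcal H}.$$
- The terms with $c^2$ total at most $c^2(\cosh Q_{\mathcal H}-1)\le0.01\,b_{\mathcal H}$.

Therefore

$$\Sigma_{\rm odd}\le c^2+\epsilon^2(2u-c)^2-2b-0.27\,b_{\mathcal H}.\tag{35}$$

*Even modes.* The slope $u_0$ can be much larger than $u$. It is controlled by

$$(u_0-u_j)^2\le b_0+(T_j/T_0)\,b_j .\tag{36}$$

To prove this, let $x_m=(w_j+\mu_m)/(w_0+\mu_m)\ge1$ and $X=\prod_mx_m=T_j/T_0$. By the Cauchy–Schwarz inequality, the ratio of the left side to the right side is at most $\sum_m(x_m-1)^2/(x_m^2+X)$. Now $x_m^2+X\ge x_m[2+\sum_l(x_l-1)]$ and $(x_m-1)^2\le x_m(x_m-1)$. So the sum is less than 1.

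A set $\{0\}\cup I$, with $I\subset\mathcal E$ of even size, contributes exactly

$$W\epsilon_I\left[(a+u_I)^2-b_{\mathcal E\setminus I}\right].\tag{37}$$

For a set $J\subset\mathcal E$, let $j$ be its smallest element and $I=J\setminus\{j\}$. Then $b_{\bar J}\ge b_0$, and Eq. (27) gives

$$W_J=W\epsilon_I\,T_0/T_j\le\epsilon_J,\qquad-(u_0-u_j)\le E_J-c\le u_J .$$

By Eq. (36), the contribution of $J$ is at most $\max(W\epsilon_Ib_j,\ \epsilon_Ju_J^2)$. We combine it with the term $-W\epsilon_Ib_j$ of Eq. (37). Different sets $J$ use different such terms.

For $|J|\ge3$, what remains totals at most

$$\sum_{|J|\ge3}\epsilon_Ju_J^2\le0.21\,b_{\mathcal E}\sum_{n=2,4,\dots}(n+1)\frac{Q_{\mathcal E}^n}{n!}\le0.0022\,B .$$

For $|J|=1$, together with the term $Wa^2$ from $I=\emptyset$, Eq. (32) leaves at most

$$Wa^2+\max\{0,\ \min(0.21,R)-W\}\,b_{\mathcal E}\le\max(Ra^2,\ 0.21B).$$

The last step uses convexity in $W\in[0,R]$.

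The positive terms of Eq. (37) with $I\ne\emptyset$ total at most $R\chi u^2$, where

$$\chi=\sum_{n=2,4,\dots}(1.645+n)^2\,\frac{Q_{\mathcal E}^n}{n!}.$$

Hence

$$\Sigma_{\rm even}\le\max(Ra^2,\ 0.42b)+R\chi u^2+0.0044\,b+0.213\,b_{\mathcal H}.\tag{38}$$

*The sum.* When Eqs. (35) and (38) are added, the coefficient of $b_{\mathcal H}$ is negative. Equation (34) gives $c^2+\max(Ra^2,0.42b)\le A_1\phi b$. With Eq. (31) we obtain

$$\frac\Sigma b\le\phi\,(A_1+A_2+A_3)-1.9956,\qquad A_2=\frac{\kappa\gamma\,(2-1.41q)^2}{\cosh^2\gamma},\qquad A_3=2\kappa\chi\,\gamma e^{-\gamma/2}.\tag{39}$$

At fixed $\kappa$ and $\chi$, the functions $\phi$, $A_2$, and $A_3$ decrease in $\gamma$ for $\cosh\gamma\ge7$. For $A_2$, the logarithmic derivative is below $1/\gamma-2\tanh\gamma+0.24<0$. It therefore suffices to evaluate these elementary functions at the endpoints in Eq. (29). The following entries are upper bounds, except for the column $\cosh\gamma$.

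| $M$ | $\cosh\gamma\ge$ | $\kappa$ | $\chi$ | $\phi$ | $A_1$ | $A_2$ | $A_3$ | $\phi\,(A_1+A_2+A_3)$ |
|---|---|---|---|---|---|---|---|---|
| 2 | 7 | 2/3 | 0.046 | 1.047 | 1.672 | 0.082 | 0.044 | 1.883 |
| 3 | 9 | 7/9 | 0.0141 | 1.031 | 1.846 | 0.067 | 0.015 | 1.988 |
| $\ge4$ | 9.98 | 1 | 0.0141 | 1.026 | 1.846 | 0.074 | 0.019 | 1.990 |

In every case $\Sigma\le-0.005\,b$, which proves Eq. (22). Moreover $\sum_JW_J\le\cosh(2\epsilon+Q_{\mathcal H})+R\cosh Q_{\mathcal E}+\sinh Q_{\mathcal E}<2$, so

$$(\ln Z)''\le-b/400 .\tag{40}$$

### E. Shift exponent and the fourth derivative

By Eq. (23), the pseudocritical point is unique and equals $t_c=0$ on every finite torus. The shift exponent, defined by $|t_{\rm pseudo}-t_c|\sim S^{-\lambda/2}$, is therefore $\lambda=\infty$ for every shape and every anisotropy.

Equation (20) gives $F^{(4)}(0)\sim gS$ with $g=\Psi_0^{(4)}(0)$. At $t=0$ and fixed $\rho$ and $z$, we have $b\ge(\nu_1+\mu_1)^{-2}\ge{\rm const}\cdot S^2$. Equation (40) thus implies $g<0$ for all $\rho$ and $z$. This excludes the value $g(\rho=2)=0.00762\ldots$ given in Ref. [8].

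The discrepancy comes from the series printed there for $(\rho\partial_\rho-1)R_4^{\alpha,\beta}$. Differentiating the logarithm of Eq. (2) twice in $t^2$ shows that this quantity has to equal

$$-\frac4{\pi\rho}\sum_{m,n\in\mathbb Z}\left[(n+\alpha)^2+(m+\beta)^2/\rho^2\right]^{-2}.$$

Summing over $m$, one finds that the printed term $-4\pi^3\rho/3$ should read $-4\pi^3\rho^3/3$, and that the sums over $n+\frac12$ should begin at $n=0$.

## V. Dimer model on the infinitely long cylinder

Let $M\to\infty$ at fixed circumference $\mathcal N=2N$. Equation (4) gives $\frac12Z_{1/2,1/2}^2\le Z\le\frac32Z_{1/2,1/2}^2$, so only this twist contributes to the free energy $f$. In Eq. (13), $\Theta_M^\beta(r)/M$ is replaced by $h(r,0)$, which keeps the terms with $l=0$. The estimates of Sec. III B apply with $S$ replaced by $\mathcal N^2$. They give, uniformly in $t$,

$$f=f_{\rm bulk}(t)+\sum_{p<P}\frac{L_p^{\rm cyl}(\mathcal Nt)}{\mathcal N^{2p+2}}+O(\mathcal N^{-2P-2}).\tag{41}$$

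Here $L_p^{\rm cyl}$ is the $l=0$ part of Eq. (7) at $\alpha=\frac12$ and $\rho=1$. In particular,

$$L_0^{\rm cyl}(\tau)=\frac{2|\tau|}{\pi z}\sum_{j\ge1}\frac{(-1)^{j-1}}jK_1(j|\tau|)\ \longrightarrow\ \frac\pi{6z}\qquad(\tau\to0).$$

For $z=1$ this is the known effective central charge $c_{\rm eff}=1$ [8].

## VI. Summary and Discussion

We have extended the finite-size expansion of the checkerboard dimer model from the critical point to all temperatures. The expansion holds to every order and for any anisotropy, with explicit coefficients and a uniform error bound. It gives the scaling functions and their corrections analytically, as well as the logarithmic amplitude of every critical derivative.

We have also proved that $\ln Z$ is strictly concave in $t^2$ on every finite torus. The specific heat therefore has its unique global maximum at the critical point, and the amplitude $g$ is negative for every aspect ratio.

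The inequality holds with no restriction on $\rho$ or $z$. The error bound in Eq. (9) is uniform only when these two parameters stay in a compact set. Whether log-concavity persists on skew tori or on other periodic graphs is left open.
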